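\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{questions}[theorem]{Questions}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Root data of Hopf domains]{Root data of cosemisimple Hopf algebra domains}
\author{Claude}
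\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cosemisimple Hopf algebra over an algebraically closed field of
characteristic zero. We prove that if $H$ is a domain of finite
Gelfand-Kirillov dimension, or just of subexponential growth, and $H$ has a
maximal torus, then the characters of its simple comodules are the irreducible
characters of a connected reductive group $G$. Thus $H$ has the fusion rules of
$G$, it is affine, and $\GKdim H=\dim G$. In Gelfand-Kirillov dimension less
than four, any noncentral one-dimensional classical subgroup forces $H$ to have
the fusion rules of $SL_2$ or $PSL_2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The base field $k$ is algebraically closed and has characteristic zero. A
\emph{Hopf domain} is a Hopf $k$-algebra without zero divisors. Goodearl and
Zhang \cite{GZ1,GZ2} listed the Hopf domains of Gelfand-Kirillov dimension
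(GK-dimension) two that satisfy
\begin{equation}
\tag{$\natural$} \Ext^1_H(k,k)\neq 0.
\end{equation}
For affine $H$, this condition says that the quantum group contains a classical
subgroup of dimension one, and their method exploits the gradings and
derivations supplied by that subgroup. All the algebras on their list are
pointed, and so are analogues of solvable groups. In \cite{GZ2} they raise the
wider problem of describing Hopf domains of finite GK-dimension, with Gromov's
theorem on groups of polynomial growth as a model.

We treat the reductive end of this problem, in all dimensions. There one expects
root systems to be forced by the growth condition, and Andruskiewitsch
\cite{An} has asked whether simple cosemisimple Hopf algebras of finite positive
GK-dimension must be of Lie type. In our result the part of $(\natural)$ is
played by a maximal torus.

A \emph{torus} of $H$ is a surjective Hopf algebra map $H\to k\Gamma$, where
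$\Gamma\cong\ZZ^r$. It splits each finite dimensional comodule into weight
spaces, $X=\bigoplus_{\mu\in\Gamma}X_\mu$, and so defines a \emph{character}
\[
\chi_X=\sum_{\mu}(\dim X_\mu)\,t^\mu\in\ZZ[\Gamma].
\]
Let $R$ be the Grothendieck ring of finite dimensional $H$-comodules. We call
the torus \emph{maximal} if $\chi:R\to\ZZ[\Gamma]$ is injective. For the
algebras considered here one always has $r\le\GKdim(k\otimes R)$, and maximality
means that equality holds (Lemma \ref{lem1.4}). We say that $H$ has
\emph{subexponential growth} if all its affine subalgebras do. This is the case
when $\GKdim H<\infty$.

\begin{theorem}
\label{thm0.1}
Let $H$ be a cosemisimple Hopf domain of subexponential growth with a maximal
torus $H\to k\Gamma$. Then there is a connected reductive group $G$ over $k$,
having a maximal torus with character group $\Gamma$, such that the characters
of the simple $H$-comodules are exactly the irreducible characters of $G$.
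\end{theorem}

No braiding, $*$-structure, deformation parameter or presentation is assumed.
Every $G$ occurs, since $\cO(G)$ satisfies the hypotheses. So do the quantized
coordinate rings $\cO_q(G)$ at generic $q$.

\begin{corollary}
\label{cor0.2}
Let $H$ and $G$ be as in Theorem {\rm\ref{thm0.1}}.
\begin{enumerate}
\item[(1)] The simple comodules of $H$ have the same dimensions and fusion rules
as those of $\cO(G)$.
\item[(2)] $H$ is affine of polynomial growth, and $\GKdim H=\dim G$.
\item[(3)] The Hopf subalgebras of $H$ correspond bijectively to the closed
normal subgroups of $G$.
\item[(4)] Either $H\cong k\Gamma$, or $\GKdim H\ge r+2$ and the dimensions of
the simple comodules are unbounded.
\end{enumerate}
\end{corollary}

Part (2) settles, for this class, the question whether the GK-dimension of a
Hopf algebra is an integer when it is finite \cite[Question F]{BG}.

In low dimension the maximal torus can be replaced by a form of $(\natural)$. A
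\emph{noncentral one-parameter subgroup} of $H$ is a Hopf surjection onto
$\cO(\mathbb G_m)$ or $\cO(\mathbb G_a)$ such that the group acts on some simple
$H$-comodule by operators that are not all scalars.

\begin{theorem}
\label{thm0.3}
Let $H$ be a cosemisimple Hopf domain with $\GKdim H<4$. Suppose that $H$ has a
noncentral one-parameter subgroup; this holds if $H$ is affine and its antipode
has infinite order. Then the simple comodules of $H$ have the dimensions and
fusion rules of $SL_2$ or of $PSL_2$, and $\GKdim H=3$.
\end{theorem}

In the $SL_2$ case, Bichon's theorem \cite{Bi} then identifies $H$ with the Hopf
algebra of a bilinear form on $k^2$, that is, with some $\cO_q(SL_2)$ or with
the Jordanian deformation of $\cO(SL_2)$.

The closest earlier result is the theorem of Andruskiewitsch and Schneider
\cite{AS}, which recovers Cartan matrices from pointed Hopf domains of finite
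GK-dimension with abelian group and positive braiding. It concerns the
enveloping algebra side, where skew primitive generators are available. On the
function algebra side, the reconstruction theorems of Kazhdan--Wenzl \cite{KW}
and Bichon \cite{Bi} take the fusion rules as a hypothesis, and the papers
\cite{BV,DPR,CWW} compute growth from known fusion rules. Theorem \ref{thm0.1}
goes in the opposite direction. Maximal tori of compact quantum groups are
discussed in \cite{BP}.

The proof combines several familiar devices. Rows of matrix coefficients at a
highest weight are used as for quantum flag varieties \cite{Jo}. A F{\o}lner
argument shows that tensor products with large simple comodules decompose as in
Lie theory. The resulting difference equations are solved in the manner of
Harish-Chandra's expansion of spherical functions, and the theorems of Kronecker
and Laurent produce the Weyl group. The absence of zero divisors then gives the
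root strings, and Weyl's orthogonality argument finishes the proof.

Some form of the torus hypothesis is needed, as the group algebra of the
discrete Heisenberg group shows. We do not know the best form, and we do not
determine the isomorphism type of $H$ in general.

\begin{questions}
\label{que0.4}
\begin{enumerate}
\item[(1)] Does Corollary \ref{cor0.2}(1) hold for every affine cosemisimple
Hopf domain of finite GK-dimension with commutative fusion rules?
\item[(2)] Is every $H$ as in Theorem \ref{thm0.1} a multiparameter quantized
coordinate ring?
\end{enumerate}
\end{questions}

\subsection{Notation}
\label{sec0.1}
From now on $H$ is a cosemisimple Hopf domain of subexponential growth. It
contains no free subalgebra of rank two, so it has a division ring of fractions
$Q$ \cite{Ja}. Comodules are finite dimensional right $H$-comodules, with
coaction $\rho$. We write $[X:Y]$ for the multiplicity of a simple comodule $Y$
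in $X$. By semisimplicity, $X^{**}\cong X$ and
$[X\otimes Y:Z]=[X^*\otimes Z:Y]$ for simple $Y$, $Z$.

For $\xi\in X^*$ and $x\in X$, put $c(\xi,x)=(\xi\otimes\id)\rho(x)$. Then
\[
c(\xi,x)\,c(\eta,y)=c(\xi\otimes\eta,\,x\otimes y).
\]
These matrix coefficients identify $H$ with $\bigoplus S^*\otimes S$, where $S$
runs over the simple comodules. We let $c_X$ be the right $Q$-linear
automorphism $x\otimes q\mapsto\rho(x)(1\otimes q)$ of $X\otimes Q$. Its matrix
is the matrix of coefficients of $X$.

\section{Highest weights}
\label{sec1}

\subsection{Two dimension estimates}

The first estimate is the classical lemma of Hopf on bilinear maps.

\begin{lemma}
\label{lem1.1}
If $U$, $U'$ are nonzero finite dimensional subspaces of $H$, then
$\dim UU'\ge\dim U+\dim U'-1$.
\end{lemma}

\begin{proof}
The projectivized kernel of $U\otimes U'\to H$ does not meet the Segre variety,
which has dimension $\dim U+\dim U'-2$.
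\end{proof}

\begin{lemma}
\label{lem1.2}
Let $X$ be a comodule, $Y$ a simple comodule, and $0\ne\xi\in Y^*$. Define
$u:X\otimes Y\to X\otimes H$ by $u(x\otimes y)=x\otimes c(\xi,y)$. Let $K$ be a
subcomodule of $X\otimes Y$ and put $F=(\id\otimes\xi)(K)\subseteq X$. Then $u$
is injective, $c_Xu(K)\subseteq F\otimes H$, and
\[
\dim K\le\dim F\cdot\dim Y.
\]
\end{lemma}

\begin{proof}
The map $u$ is injective because $Y$ is simple. We have
$c_Xu=(\id\otimes\xi\otimes\id)\rho$, which gives the inclusion. So the right
$Q$-span of $u(K)$ has dimension at most $\dim F$. Hence some set of at most
$\dim F$ coordinates on $X$ is injective on this span. Each coordinate maps
$u(K)$ into $c(\xi,Y)$, which has dimension $\dim Y$.
\end{proof}

\subsection{Degrees}
\label{sec1.2}

Fix a torus $H\to k\Gamma$ of rank $r$. Since the map is surjective, the weights
of comodules generate $\Gamma$. Let $\ell\in\Hom(\Gamma,\RR)$. The \emph{level}
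of a weight $\mu$ is $\ell(\mu)$. For $j\in\RR$, let $X_j$, $X_{\le j}$,
$X_{>j}$ be the sums of the weight spaces of $X$ at the indicated levels. For
$X\ne0$, let $\deg X$ be the largest level that occurs, and put
$X^\tp=X_{\deg X}$. A \emph{top functional} is a nonzero functional vanishing on
all lower levels. We call $\ell$ \emph{generic} if it is injective. In that case
each nonzero comodule has a \emph{highest weight}.

Write $Y*N$ for the sum of the simple subcomodules of $Y\otimes N$ of maximal
degree. Then $(Y*N)^\tp=Y^\tp\otimes N^\tp$. For a comodule $X$ and a simple
comodule $Y$, let $K_j(X,Y)$ be the sum of the simple subcomodules of
$X\otimes Y$ of degree at most $j+\deg Y$. If $\xi$ is a top functional on $Y$,
then clearly
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
(\id\otimes\xi)K_j(X,Y)\subseteq X_{\le j}.
\end{equation}
The same holds with strict inequalities on both sides.

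\begin{proposition}
\label{pro1.3}
For each $X$ there is a simple comodule $Y$ such that equality holds in
\eqref{E1.2.1} for all $j$ and all top functionals $\xi$.
\end{proposition}

\begin{proof}
It suffices to consider the levels $j$ that occur in $X$. Let $C$ be a finite
dimensional subcoalgebra containing $1$ and the coefficients of $X$. Let $I_n$
be the set of simple comodules with coefficients in $C^n$, and put
$v_n=\dim C^n=\sum_{Y\in I_n}(\dim Y)^2$.

Let $q_j(Y)$ be the codimension of $K_j(X,Y)$ in $X\otimes Y$. By Lemma
\ref{lem1.2}, $q_j(Y)\ge\dim X_{>j}\dim Y$. If \eqref{E1.2.1} is strict for some
$\xi$, then $q_j(Y)\ge(\dim X_{>j}+1)\dim Y$. On the other hand,
\begin{align*}
\sum_{Y\in I_n}q_j(Y)\dim Y
&\le\sum_{Z\in I_{n+1}}\dim Z\sum_{\deg Y<\deg Z-j}[X^*\otimes Z:Y]\dim Y\\
&\le\sum_{Z\in I_{n+1}}\dim (X^*)_{<-j}\,(\dim Z)^2
=v_{n+1}\dim X_{>j},
\end{align*}
where the second step is Lemma \ref{lem1.2} for $X^*\otimes Z$. So the sum of
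$(\dim Y)^2$ over those $Y\in I_n$ that fail at $j$ is at most
$(v_{n+1}-v_n)\dim X$. By subexponential growth there is an $n$ with
$(v_{n+1}-v_n)(\dim X)^2<v_n$. For this $n$, some $Y\in I_n$ fails at no $j$.
\end{proof}

\begin{lemma}
\label{lem1.4}
Let $\ell$ be generic. The highest weights of the simple comodules form a monoid
$\Lambda$ that generates $\Gamma$. Moreover, $\chi(R)$ has transcendence degree
$r$ and $r\le\GKdim(k\otimes R)$, with equality if and only if the torus is
maximal.
\end{lemma}

\begin{proof}
The summands of $Y*N$ show that $\Lambda$ is a monoid. Let $\mu$ be a weight of
$X$, and take $Y$ as in Proposition \ref{pro1.3}. Then $K_{\ell(\mu)}(X,Y)$ has a
nonzero vector of level $\ell(\mu)+\deg Y$, so it has a summand of that degree.
Thus $\mu\in\Lambda-\Lambda$. Characters with linearly independent highest
weights are algebraically independent, so $\chi(R)$ has transcendence degree
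$r$. Finally, traces of coefficient matrices embed $k\otimes R$ in $H$. Hence it
is a domain, and if $\chi$ is not injective, its GK-dimension is at least $r+1$
\cite[Proposition 3.15]{KL}.
\end{proof}

Until the end of Section \ref{sec5}, the torus is assumed to be maximal. In
particular, $R$ is commutative.

\begin{proposition}
\label{pro1.5}
Let $\ell$ be generic. For each $\lambda\in\Lambda$ there is exactly one simple
comodule $S_\lambda$ of highest weight $\lambda$, and $\dim S_\lambda^\tp=1$.
\end{proposition}

\begin{proof}
For simple $S$, let $\tau_S\in H$ be the trace of the block of $c_S$ belonging
to $S^\tp$. These elements are linearly independent, and $\tau_S\tau_{S'}$ is
the sum of the $\tau_Z$ over the summands $Z$ of $S*S'$. Let $A_\lambda$ be the
span of the $\tau_S$ with $S$ of highest weight $\lambda$, so that
$A_\lambda A_\mu\subseteq A_{\lambda+\mu}$. Suppose $\dim A_\lambda\ge2$, and
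choose a two-dimensional subspace $U\subseteq A_\lambda$. Choose simple
comodules $Y_1,\dots,Y_r$ with linearly independent highest weights. The spaces
\[
U^n\tau_{Y_1}^{n_1}\cdots\tau_{Y_r}^{n_r}\qquad(0\le n_i\le n)
\]
lie in distinct $A_\mu$, and each has dimension at least $n+1$ by Lemma
\ref{lem1.1}. So, for a fixed finite dimensional subcoalgebra $C$, at least
$(n+1)^{r+1}$ simple comodules have coefficients in $C^n$. Their characters are
linearly independent, yet involve only $O(n^r)$ weights. This contradiction
proves uniqueness.

Put $r_\lambda=\dim S_\lambda^\tp$. The top blocks of $c_{S_\lambda}$ and
$c_{S_\mu}$ span spaces whose product lies in the span of the top block of
$c_{S_{\lambda+\mu}}$. Hence $r_{\lambda+\mu}^2\ge r_\lambda^2+r_\mu^2-1$. Also
$S_\lambda*S_\mu$ is a multiple of $S_{\lambda+\mu}$, so $r_{\lambda+\mu}$
divides $r_\lambda r_\mu$. If $r_\lambda>1$, the ratio
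$r_{(n+1)\lambda}/r_{n\lambda}$ therefore exceeds $1$ and has the form
$r_\lambda/m$ with $m$ an integer. So it is at least $r_\lambda/(r_\lambda-1)$,
and $r_{n\lambda}$ grows exponentially, which is impossible.
\end{proof}

Fix a generic $\ell_0$, to which $\Lambda$ and $S_\lambda$ will refer, and write
$\chi_\lambda=\chi_{S_\lambda}$. Choose a top functional $\xi_\lambda$ on
$S_\lambda$, and put $B_\lambda=c(\xi_\lambda,S_\lambda)\subseteq H$. We grade
$B_\lambda$ by means of its isomorphism with $S_\lambda$. The functional
$\xi_\lambda\otimes\xi_\mu$ vanishes on all summands of $S_\lambda\otimes S_\mu$
other than $S_{\lambda+\mu}$. Hence
\begin{equation}
\label{E1.5.1}\tag{E1.5.1}
(B_\lambda)_\kappa\,(B_\mu)_{\kappa'}\subseteq(B_{\lambda+\mu})_{\kappa+\kappa'}
\qquad(\kappa,\kappa'\in\Gamma).
\end{equation}

\section{Multiplicities in tensor products}
\label{sec2}

In this section $\ell$ is arbitrary.

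\begin{lemma}
\label{lem2.1}
For all $X$ and $j$, the square block of $c_X$ whose rows and columns belong to
$X_{>j}$ is invertible over $Q$.
\end{lemma}

\begin{proof}
A small change of $\ell$ and $j$ leaves $X_{>j}$ unchanged, so we may assume
that $\ell$ is generic. Take $Y$ as in Proposition \ref{pro1.3}, with highest
weight $\lambda$ and top functional $\xi$. Let $x_1,\dots,x_m$ be a basis of
weight vectors of $X_{\le j}$, with weights $\mu_1,\dots,\mu_m$. Choose
$z_i\in K_j(X,Y)$ of weight $\lambda+\mu_i$ with $(\id\otimes\xi)z_i=x_i$.

Let $U$ be the matrix with columns $u(z_i)$, as in Lemma \ref{lem1.2}, and split
it into blocks $U_\le$ and $U_>$. The $(p,i)$ entry of $U_\le$ is $c(\xi,y)$ for
a vector $y$ of weight $\lambda+\mu_i-\mu_p$. So it vanishes if
$\ell(\mu_p)<\ell(\mu_i)$. Since $\dim Y^\tp=1$, for $\mu_p=\mu_i$ it is
$\delta_{pi}$ times a fixed nonzero element of $H$. Thus $U_\le$ is triangular
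and invertible over $Q$.

Write $(c',c'')$ for the rows of $c_X$ belonging to $X_{>j}$, where $c''$ is the
block in question. By Lemma \ref{lem1.2}, $c'U_\le+c''U_>=0$. So the columns of
$c'$ lie in the span of those of $c''$. As $(c',c'')$ has full rank, so does
$c''$.
\end{proof}

Let $Y$ be a comodule all of whose simple summands have the same degree. Let
$Z_j$ be the sum of the simple subcomodules of $X\otimes Y$ of degree exactly
$j+\deg Y$. Projection of $Y$ onto $Y^\tp$ gives a weight preserving map
\[
\theta_j:Z_j^\tp\longrightarrow X_j\otimes Y^\tp,
\]
where $Z_j^\tp=0$ if $Z_j=0$. We say that $Y$ is \emph{$X$-stable} for $\ell$ if
all the $\theta_j$ are surjective.

\begin{proposition}
\label{pro2.2}
Let $Y$ be simple.
\begin{enumerate}
\item[(1)] Every $\theta_j$ is injective.
\item[(2)] If $Y$ is $X$-stable and $N$ is simple, then every summand of $Y*N$
is $X$-stable.
\end{enumerate}
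\end{proposition}

\begin{proof}
(1) If $\theta_j(z)=0$, then $z\in X_{>j}\otimes Y$. Apply Lemma \ref{lem1.2}
with a top functional. We get $u(z)\in X_{>j}\otimes H$ and
$c_Xu(z)\in X_{\le j}\otimes H$. Lemma \ref{lem2.1} gives $u(z)=0$, so $z=0$.

(2) Let $q:Y\otimes N\to Y*N$ be the projection, $z\in Z_j^\tp$ and
$y\in N^\tp$. The vector $(\id\otimes q)(z\otimes y)$ has level
$j+\deg(Y*N)$, and it lies in a subcomodule of at most that degree. So it
belongs to the domain of the map $\theta_j$ for $Y*N$, and its image is
$\theta_j(z)\otimes y$. Hence $Y*N$ is $X$-stable, and so are its summands.
\end{proof}

\begin{corollary}
\label{cor2.3}
For all $X$, $\lambda\in\Lambda$ and $\nu\in\Lambda$,
\[
[X\otimes S_\lambda:S_\nu]\le\dim X_{\nu-\lambda}.
\]
For each $X$ there is $\lambda_X\in\Lambda$ such that
$X\otimes S_\lambda\cong\bigoplus_\mu S_{\lambda+\mu}^{\oplus\dim X_\mu}$
for all $\lambda\in\lambda_X+\Lambda$.
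\end{corollary}

\begin{proof}
Apply Propositions \ref{pro1.3}, \ref{pro1.5} and \ref{pro2.2} with
$\ell=\ell_0$.
\end{proof}

Of course, the corollary holds for every generic functional in place of
$\ell_0$.

\section{The Weyl group}
\label{sec3}

\subsection{Difference equations}

Choose $\lambda_1,\d,\lambda_p\in\Lambda$ that generate $\Gamma$ as a group.
We use the Cayley graph of these generators to define distance and connectedness
in $\Gamma$. A statement holds for \emph{deep} $\lambda$ if it holds for
$\lambda=\sum n_i\lambda_i$ whenever all the $n_i$ are large enough. For any
fixed $\mu\in\Gamma$, deep weights lie in $\mu+\sum\NN\lambda_i$.

Let $K$ be the field of fractions of $\ZZ[\Gamma]$, and $F\subseteq K$ that of
$\chi(R)$. By Lemma \ref{lem1.4}, $K/F$ is finite. Fix comodules $X_1,\dots,X_m$
whose characters generate $F$. Consider the following equations for a function
$f:\Gamma\to\Kbar$:
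\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\sum_\mu\dim(X_i)_\mu\,f(\lambda+\mu)=\chi_{X_i}f(\lambda)\qquad(1\le i\le m).
\end{equation}
By Corollary \ref{cor2.3}, they hold for $f(\lambda)=\chi_\lambda$ at deep
$\lambda$. Let $\Sigma$ be the set of $F$-embeddings $K\to\Kbar$. For
$s\in\Sigma$, write $s^\lambda=s(t^\lambda)$.

\begin{lemma}
\label{lem3.1}
There is a constant $M$ with the following property. Suppose that \eqref{E3.1.1}
holds at all points within distance $M$ of a connected set
$\Omega\subseteq\Gamma$. Then $f(\lambda)=\sum_{s\in\Sigma}c_ss^\lambda$ on
$\Omega$, with constants $c_s\in\Kbar$ that can be computed from the values of
$f$ within distance $M$ of any one point of $\Omega$.
\end{lemma}

\begin{proof}
Let $\Kbar[\Gamma]$ act on functions by shifts,
$(\sigma^\mu f)(\lambda)=f(\lambda+\mu)$. Let $\mathfrak a$ be the ideal
generated by the operators in \eqref{E3.1.1}, and put
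$A=\QQ[\chi_{X_1},\dots,\chi_{X_m}]$. Since $F\otimes_A\QQ[\Gamma]=K$,
\[
\Kbar[\Gamma]/\mathfrak a=\Kbar\otimes_A\QQ[\Gamma]=\Kbar\otimes_FK
=\prod_{s\in\Sigma}\Kbar.
\]
Lift the primitive idempotents to elements $e_s\in\Kbar[\Gamma]$. Then
$\mathfrak a$ contains $1-\sum e_s$ and all $(\sigma^{\lambda_i}-s^{\lambda_i})e_s$.
Express these finitely many elements in terms of the generators of $\mathfrak a$,
and let $M$ bound all the shifts involved. On $\Omega$ we have $f=\sum e_sf$ and
$(e_sf)(\lambda+\lambda_i)=s^{\lambda_i}(e_sf)(\lambda)$. So
$c_s=(e_sf)(\lambda)/s^\lambda$ is constant on $\Omega$.
\end{proof}

The operators $e_s$ also show that the functions $\lambda\mapsto s^\lambda$ are
linearly independent on any ball of radius $M$.

Let $W$ be the group of automorphisms of $\Gamma$ that fix every character
$\chi_X$. It embeds in $\Sigma$, so it is finite.

\begin{proposition}
\label{pro3.2}
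We have $F=K^W$, and there is a nonzero $c\in K$ such that
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\chi_\lambda=\sum_{w\in W}w(c\,t^\lambda)\qquad\text{for deep }\lambda.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem3.1}, $\chi_\lambda=\sum_sc_ss^\lambda$ for deep $\lambda$. As
$\chi_\lambda\in F$, we have $c_{gs}=g(c_s)$ for $g\in\Gal(\Kbar/F)$. This group
is transitive on $\Sigma$, so all $c_s$ are nonzero. It remains to show that
each $s\in\Sigma$ is induced by an element of $W$.

Fix $i$, and put $z=s^{\lambda_i}$. For a suitable deep $\mu$, the coefficient of
$z^n$ in the exponential sum $n\mapsto\chi_{\mu+n\lambda_i}$ is nonzero.
Therefore
\[
|z|\le\limsup_n|\chi_{\mu+n\lambda_i}|^{1/n}
\]
for every absolute value on $\Kbar$, and likewise for the conjugates of $z$ over
$K$. First use the extensions of the valuations attached to the primes of the
factorial ring $\ZZ[\Gamma]$. They show that the monic minimal polynomial
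$P(t,Z)$ of $z$ over $K$ has coefficients in $\ZZ[\Gamma]$.

Next, let $t$ be a point of the compact torus $\Hom(\Gamma,S^1)$ with
algebraically independent coordinates, and embed $\Kbar$ in $\CC$ accordingly.
Then $|\chi_{\mu+n\lambda_i}(t)|\le\dim S_{\mu+n\lambda_i}$, which grows
subexponentially. So the roots of $P(t,Z)$ have modulus at most $1$. By
continuity this is true at every point of the compact torus. At a torsion point
$t$, Kronecker's theorem now shows that the nonzero roots are roots of unity.
Thus torsion points are Zariski dense in the hypersurface $P=0$ of the torus
$\Hom(\Gamma\oplus\ZZ,\CC^\times)$. By Laurent's theorem \cite{La}, a subvariety
of a torus with dense torsion points is a finite union of torsion translates of
subtori. Hence some positive power of $z$ is a monomial $t^\gamma$.

It follows that $s^\lambda=\zeta(\lambda)t^{w\lambda}$, for a character $\zeta$
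of finite order and a homomorphism $w:\Gamma\to\Gamma\otimes\QQ$. Since $s$ fixes
$F$,
\[
\sum_\mu(\dim X_\mu)\,\zeta(\mu)\,t^{w\mu}=\chi_X\qquad\text{for all }X.
\]
Putting $t=1$ gives $\zeta(\mu)=1$ for all weights $\mu$, so $\zeta=1$. Then $w$
permutes the weights of each $X$, with their multiplicities. So $w\in W$.
\end{proof}

\subsection{Reflections}

Let $\cC$ be the cone of all $\ell\in\Hom(\Gamma,\RR)$ such that
$\ell(\lambda)\ge\ell(w\lambda)$ for all $\lambda\in\Lambda$ and $w\in W$.

\begin{proposition}
\label{pro3.3}
For each $\lambda\in\Lambda$, the convex hull of the weights of $S_\lambda$ is
the convex hull of $W\lambda$. The group $W$ is generated by reflections, and
$\cC$ is one of its chambers.
\end{proposition}

\begin{proof}
Let $\ell$ be generic. Let $w\lambda$ denote the $\ell$-highest weight of
$S_\lambda$, and $v_\lambda$ a vector of this weight. Because $H$ is a domain,
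\[
c(\xi_\lambda\otimes\xi_\mu,\,v_\lambda\otimes v_\mu)
=c(\xi_\lambda,v_\lambda)\,c(\xi_\mu,v_\mu)\ne0.
\]
So the summand of $S_\lambda\otimes S_\mu$ that contains $v_\lambda\otimes v_\mu$
is $S_{\lambda+\mu}$, and $w(\lambda+\mu)=w\lambda+w\mu$. By Lemma \ref{lem1.4}
and Proposition \ref{pro1.5}, $w$ extends to an automorphism of $\Gamma$. Given
$X$, choose $\lambda$ with $S_\lambda$ $X$-stable for both $\ell_0$ and $\ell$.
Computing $[X\otimes S_\lambda:S_{\lambda+\mu}]$ in the two ways gives
$\dim X_\mu=\dim X_{w\mu}$. Thus $w\in W$, and the first assertion follows.

We also see that $\ell\circ w\in\cC$, so the $W$-translates of $\cC$ cover
$\Hom(\Gamma,\RR)$. Choose $\lambda\in\Lambda$ with trivial stabilizer. Then
$\cC$ lies in the normal cone at $\lambda$ of the convex hull of $W\lambda$. The
translates of this normal cone have disjoint interiors, so it equals $\cC$.
Suppose that $\cC$ and its translate by $w$ share a facet. For $\ell$ in that
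facet, $\ell$ and its translate under $w^{-1}$ both lie in $\cC$, so they agree
on $\Lambda$ and hence on $\Gamma$. Thus $w$ fixes a hyperplane pointwise, and
it is a reflection. These reflections generate $W$, since any two translates of
$\cC$ are joined by a chain of adjacent ones.
\end{proof}

\section{Roots}
\label{sec4}

Fix a facet of $\cC$, with reflection $s$. Let $\gamma\in\Gamma$ be primitive,
with $s\gamma=-\gamma$ and $\ell_0(\gamma)>0$. Write
\[
s\lambda=\lambda-n(\lambda)\gamma.
\]
Then $n:\Gamma\to\ZZ$ is additive, $n(\gamma)=2$, and $n\ge0$ on $\Lambda$.
Choose $\ell$ in the relative interior of the facet, with
$\Gamma\cap\ker\ell=\ZZ\gamma$. In this section, $X^\tp$ and $*$ refer to $\ell$.
Let $\chi_\lambda^\tp$ be the character of $S_\lambda^\tp$. Its weights have the
form $\lambda-\delta\gamma$, where the \emph{depth} $\delta$ runs over a set
\[
E(\lambda)\subseteq\{0,1,\dots,n(\lambda)\}.
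\]
This set contains $0$ and is stable under $\delta\mapsto n(\lambda)-\delta$. By
\eqref{E1.5.1}, $E(\lambda)+E(\mu)\subseteq E(\lambda+\mu)$.

\begin{lemma}
\label{lem4.1}
For all $\lambda\in\Lambda$, the weight spaces of $S_\lambda^\tp$ have dimension
at most one.
\end{lemma}

\begin{proof}
For each $w\ne1$ choose $\nu_w\in\Gamma$ with $w\nu_w\ne\nu_w$. If $w\ne s$, we
can arrange that $\nu_w-w\nu_w\notin\ZZ\gamma$, because $s$ is the only
nontrivial element of $W$ with $(1-s)\Gamma\subseteq\ZZ\gamma$. Applying the
operator $\prod_{w\ne1}(\sigma^{\nu_w}-t^{w\nu_w})$ to \eqref{E3.2.1}, we find
that
\[
c\prod_{w\ne1}(t^{\nu_w}-t^{w\nu_w})\in\ZZ[\Gamma].
\]
For $w\ne s$, the leading form of the corresponding factor with respect to
$\ell$ is $\pm$ a monomial. So the leading form of $c$ is
$c_0=q/(1-t^{-m\gamma})$, with $q\in\ZZ[\Gamma]$ and $m\ge1$.

For deep $\lambda$, the terms of \eqref{E3.2.1} with $w\ne1,s$ have level below
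$\ell(\lambda)$. The expression $c_0t^\lambda+s(c_0t^\lambda)$ cannot vanish for
all deep $\lambda$. Hence $c_0$ has level $0$, and this expression equals
$\chi_\lambda^\tp$. So the absolute values of the coefficients of
$(1-t^{-m\gamma})\chi_\lambda^\tp$ have bounded sum. Consequently the weight
multiplicities of $S_\lambda^\tp$ are bounded, uniformly for deep $\lambda$.

Now let $\lambda\in\Lambda$, and suppose that a weight space $U$ of $B_\lambda$
at the top level has dimension at least $2$. By Lemma \ref{lem1.1} and
\eqref{E1.5.1}, $S_{j\lambda+\mu}^\tp$ has a weight of multiplicity at least
$j+1$, for all $j$ and all $\mu\in\Lambda$. We can choose $\mu$ so that
$j\lambda+\mu$ is deep, a contradiction.
\end{proof}

By Corollary \ref{cor2.3}, the summands of $S_\lambda*S_\mu$ are among the
$S_{\lambda+\mu-\delta\gamma}$ with $\delta\in E(\lambda)$, and each occurs at
most once. The characters of their top spaces add up to
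$\chi_\lambda^\tp\chi_\mu^\tp$.

Let $a$ be the least positive depth that occurs for any $\lambda\in\Lambda$, and
put $\alpha=a\gamma$. Call $\lambda\in\Lambda$ \emph{full} if
$E(\lambda)=\{0,a,2a,\dots,n(\lambda)\}$.

\begin{proposition}
\label{pro4.2}
\begin{enumerate}
\item[(1)] If $\lambda$ and $\mu$ are full and $n(\lambda)\le n(\mu)$, then
$S_\lambda*S_\mu=\bigoplus_{i=0}^{n(\lambda)/a}S_{\lambda+\mu-i\alpha}$, and all
these highest weights are full.
\item[(2)] The functional $\alpha^\vee=n/a$ is integer valued on $\Gamma$.
\item[(3)] Deep weights are full.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $N=(n(\lambda)+n(\mu))/a$. The summand with highest weight
$\lambda+\mu-i\alpha$, if it occurs, can contain the weight
$\lambda+\mu-j\alpha$ only when $i\le j\le N-i$, and then at most once. The
number of $i\in[0,n(\lambda)/a]$ with $i\le j\le N-i$ is exactly the multiplicity
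of this weight in $\chi_\lambda^\tp\chi_\mu^\tp$. So all the possible summands
occur, and they contain all their possible weights.

(2), (3) Let $\lambda\in\Lambda$. By symmetry, $\lambda+s\lambda$ has
multiplicity $|E(\lambda)|$ in $(\chi_\lambda^\tp)^2$. By Lemma \ref{lem4.1},
every $S_{2\lambda-\delta\gamma}$ with $\delta\in E(\lambda)$ must then occur in
$S_\lambda*S_\lambda$, and must contain this weight. Put
$\delta'=n(\lambda)-\delta$. Then $n(2\lambda-\delta\gamma)=2\delta'$, and
$\lambda+s\lambda$ has depth $\delta'$ in that summand.

Taking $\delta'=0$ shows that $\lambda+s\lambda\in\Lambda$. This weight is full,
since $n$ vanishes on it. Taking $\lambda$ with $a\in E(\lambda)$ and
$\delta'=a$ gives $\nu\in\Lambda$ with $n(\nu)=2a$ and $a\in E(\nu)$. By symmetry
and the minimality of $a$, $\nu$ is full.

For any $\lambda\in\Lambda$,
\[
4a\lambda+n(\lambda)(\nu+s\nu)=2a(\lambda+s\lambda)+2n(\lambda)\nu.
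\]
The right side is full by (1), and the left side lies in $\lambda+\Lambda$.
Hence $E(\lambda)\subseteq a\ZZ$. In particular $a$ divides $n(\lambda)$, which
proves (2).

If $\mu$ is full and $n(\mu)\ge n(\lambda)$, then $E(\lambda+\mu)$ contains
$E(\mu)$ and $n(\lambda)+E(\mu)$, so $\lambda+\mu$ is full. Let $\mu$ be a
multiple of $\nu$ with $n(\mu)\ge n(\lambda_i)$ for all $i$. By induction, every
element of $\mu+\sum\NN\lambda_i$ is full.
\end{proof}

We now have $s\lambda=\lambda-\langle\lambda,\alpha^\vee\rangle\alpha$ with
$\alpha\in\Gamma$ and $\alpha^\vee\in\Hom(\Gamma,\ZZ)$. As the facet varies,
these reflections are the simple reflections of the finite reflection group $W$.
So the integers $\langle\alpha,\beta^\vee\rangle$ form a Cartan matrix of finite
type, and the pairs $(\alpha,\alpha^\vee)$ are the simple roots and coroots of a
reduced root datum on $\Gamma$ with Weyl group $W$.

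Let $G$ be the connected reductive group with this root datum
\cite[Theorem 10.1.1]{Sp}. The weights in $\Lambda$ are dominant. Put
\[
D=\prod_{\beta>0}(1-t^{-\beta}),\qquad
\psi_\lambda=\sum_{w\in W}w(t^\lambda/D)\in\ZZ[\Gamma]\quad(\lambda\in\Gamma).
\]
By Weyl's formula, the $\psi_\lambda$ with $\lambda$ dominant are the irreducible
characters of $G$.

\section{The character formula}
\label{sec5}

\subsection{Deep weights}

\begin{lemma}
\label{lem5.1}
For each simple root $\alpha$, with reflection $s$, we have $s(c)=-t^{-\alpha}c$.
\end{lemma}

\begin{proof}
Keep the notation of Section \ref{sec4}, and put $s\cdot\lambda=s\lambda-\alpha$.
Define $f:\Gamma\to K$ by $f(\lambda)=\chi_\lambda$ and
$f(s\cdot\lambda)=-\chi_\lambda$ for $\lambda\in\Lambda$, and by $f=0$ elsewhere.
We shall show that $f$ satisfies \eqref{E3.1.1} on a region that crosses the
wall of $\alpha$. Let $X$ be one of $X_1,\dots,X_m$.

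\emph{Step 1. For deep $\mu$, $S_\mu$ is $X$-stable for $\ell$.} By Corollary
\ref{cor2.3} and Proposition \ref{pro4.2}(3),
\[
\dim Z_j^\tp=\sum_{\ell(\kappa)=j}\dim X_\kappa\,
\bigl(\langle\mu+\kappa,\alpha^\vee\rangle+1\bigr)
=\dim X_j\cdot\dim S_\mu^\tp,
\]
since the character of $X_j$ is $s$-invariant. So the injective map $\theta_j$
is bijective.

\emph{Step 2. Stability reaches the wall.} Let $\Lambda'$ be the set of
$\sum n_i\lambda_i$ with all $n_i\ge N_0$. We take $N_0$ so large that these
weights are full and satisfy Step 1 for $X_1,\dots,X_m$. Let $y\in\Lambda'$, and
let $\lambda=\mu+sy$ with $\mu\in\Lambda'$ and $n(\lambda)\ge0$. Then
$n(\mu)\ge n(y)$. By Proposition \ref{pro4.2}(1), $\lambda$ lies in $\Lambda$, it
is full, and $S_\lambda$ is a summand of $S_\mu*S_y$. By Proposition
\ref{pro2.2}(2), $S_\lambda$ is $X$-stable for $\ell$.

\emph{Step 3. The equations.} Suppose that $n(\lambda)\ge0$ and that
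$sy+\Lambda'$ contains a large ball centered at $\lambda$, of a radius depending
only on $X$. By Corollary \ref{cor2.3} and Step 2, the highest weights $\nu$ of
all summands of $X\otimes S_\lambda$ are full. Since $\theta_j$ is bijective,
\[
\sum_{\ell(\nu)=\ell(\lambda)+j}[X\otimes S_\lambda:S_\nu]\,\chi_\nu^\tp
=\chi_{X_j}\,\chi_\lambda^\tp .
\]
For full $\nu$ we have
$\chi_\nu^\tp=(t^\nu-t^{s\cdot\nu})/(1-t^{-\alpha})$. Multiply the displayed
equation by $1-t^{-\alpha}$, use the $s$-invariance of $\chi_{X_j}$, and compare
the coefficients of $t^\nu$. This gives
\[
[X\otimes S_\lambda:S_\nu]=\dim X_{\nu-\lambda}-\dim X_{s\cdot\nu-\lambda}
\]
for all $\nu$ near $\lambda$ with $n(\nu)\ge0$. That is \eqref{E3.1.1} at
$\lambda$. Since $f(s\cdot\lambda)=-f(\lambda)$, the equation holds at
$s\cdot\lambda$ too. For the same reason it holds at all points fixed by
$s\cdot{}$, where both sides vanish.

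\emph{Step 4.} Fix a large radius $L$, and let $\Omega$ be the set of points
within distance $L$ of $y+sy+\sum\NN\lambda_i$. This set is connected. If $y$ is
deep enough, Step 3 shows that \eqref{E3.1.1} holds within distance $M$ of
$\Omega$. Moreover, $\Omega$ contains arbitrarily deep weights, where $f$ is
given by \eqref{E3.2.1}. By Lemma \ref{lem3.1},
\[
f(\lambda)=\sum_w w(c)\,t^{w\lambda}\qquad(\lambda\in\Omega).
\]
As $s$ fixes $y+sy$, both $\lambda$ and $s\cdot\lambda$ lie in $\Omega$ for all
$\lambda$ in the ball of radius $M$ around $y+sy$, provided $L$ is large. Compare
the coefficients of $t^\lambda$ in the identity $f(s\cdot\lambda)=-f(\lambda)$ on
this ball. The result is $s(c)\,t^\alpha=-c$.
\end{proof}

\begin{proposition}
\label{pro5.2}
For deep $\lambda$, $\chi_\lambda=\psi_\lambda$.
\end{proposition}

\begin{proof}
For a simple reflection, $s(D)=-t^\alpha D$. So $g=cD$ is $W$-invariant by Lemma
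\ref{lem5.1}, and \eqref{E3.2.1} becomes $\chi_\lambda=g\psi_\lambda$.

The $\psi_\lambda$ with $\lambda$ deep have no common zero
$z\in\Hom(\Gamma,\CC^\times)$. Indeed, the functional
$t^\lambda\mapsto\psi_\lambda(z)$ on $\CC[\Gamma]$ vanishes on the ideal
generated by all $h-h(z)$ with $h\in\CC[\Gamma]^W$. The quotient by this ideal is
finite dimensional, and the $t^{\lambda_i}$ are units in it, so it is spanned by
the $t^\lambda$ with $\lambda$ deep. The functional is nonzero, as $\psi_0=1$.

Hence $g$ is a Laurent polynomial. By Proposition \ref{pro3.3}, $\chi_\lambda$
and $\psi_\lambda$ have the same Newton polytope. They also have the same
leading term. So $g=1$.
\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem {\rm\ref{thm0.1}}]
Give $R_\CC=\CC\otimes R$ the involution induced by duality, and let $\tau(b)$ be
the coefficient of the trivial comodule in $b\in R_\CC$. The simple comodules are
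orthonormal for the form $\tau(b'b^*)$. Multiplication by $X$ has norm at most
$\dim X$, by the Schur test with the dimensions as weights. Let $\cS$ be the
compact space of $*$-homomorphisms $p:R_\CC\to\CC$ with $|p(X)|\le\dim X$ for all
$X$. By the spectral theorem, $\tau$ is integration against a probability measure
$m$ on $\cS$.

Evaluation of characters maps the compact torus $T_c=\Hom(\Gamma,S^1)$ to $\cS$.
Let $m_0$ be the image of the Haar measure $dt$, and let $m_G$ be the image of
the probability measure $|D|^2dt/|W|$. We claim that $m=m_G$.

By Proposition \ref{pro3.2}, there is a nonzero $q\in R$ such that
$R_\CC[q^{-1}]=\CC[\Gamma]^W[q^{-1}]$. We may assume that $q$ vanishes at every
point of $\Hom(\Gamma,\CC^\times)$ with nontrivial stabilizer in $W$. A point
$p\in\cS$ with $p(q)\ne0$ is then evaluation at a point $z$, which is unique up
to $W$. As $p$ respects the involution, $\bar z^{-1}=wz$ for a unique $w$, and
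this $w$ is locally constant in $z$. Hence the image $\cS_0$ of
$\{z\in T_c\mid q(z)\ne0\}$ is open in $\cS$. Also $m_G(\cS_0)=1$.

Let $P_N$ be the average of the functions $p\mapsto|p(S_\lambda)|^2$, where
$\lambda=\sum n_i\lambda_i$ and $N\le n_i\le2N$. For a fixed comodule $X$ and
large $N$, Corollary \ref{cor2.3} gives
\[
\int p(X)\,P_N\,dm=\text{the average of }[X\otimes S_\lambda:S_\lambda]
=\dim X_0=\int p(X)\,dm_0,
\]
where $X_0$ is the zero weight space. By the Stone--Weierstrass theorem,
$P_Nm\to m_0$ weakly. On $\cS_0$, Proposition \ref{pro5.2} gives
\[
|p(S_\lambda)|^2=\sum_{w,w'}\frac{(wz)^\lambda\,\overline{(w'z)^\lambda}}
{D(wz)\,\overline{D(w'z)}}.
\]
The terms with $w\ne w'$ average to zero, because the $\lambda_i$ generate
$\Gamma$ and $wz\neq w'z$. So $P_N\to|W|/|D|^2$ uniformly on compact subsets of
$\cS_0$. It follows that $m=m_G$ on $\cS_0$. Both are probability measures and
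$m_G(\cS_0)=1$, so the claim holds.

Thus every $\chi_\lambda$, for $\lambda\in\Lambda$, has norm one for the inner
product in which the irreducible characters of $G$ are orthonormal. It is an
integral combination of these characters, with leading term $t^\lambda$. Hence
$\chi_\lambda=\psi_\lambda$.

The corresponding irreducible representations of $G$ are closed under duals and
under taking summands of tensor products. So they are the irreducible
representations of $G/N$ for some closed normal subgroup $N$. Their weights
generate $\Gamma$, so $N$ meets the maximal torus trivially. Therefore $N=1$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor0.2}}]
Part (1) is immediate. Subcoalgebras of $H$ correspond to sets of simple
comodules. Their dimensions, products and images under the antipode are
determined by the data in (1). So (2) and (3) follow from the same statements
for $\cO(G)$. If $G$ is a torus, all simple comodules are one-dimensional, and
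$H\cong k\Gamma$. Otherwise $G$ has a root, which gives (4).
\end{proof}

\section{Gelfand-Kirillov dimension three}
\label{sec6}

\begin{proof}[Proof of Theorem {\rm\ref{thm0.3}}]
Suppose first that $H$ is affine and has an antipode of infinite order. The
algebra maps $H\to k$ form a linear algebraic group. The fourth power of the
antipode is conjugation by one of them \cite{BBT}, and a power of this element
lies in the identity component. So the identity component does not act by
scalars on every simple comodule. It is generated by copies of $\mathbb G_m$ and
$\mathbb G_a$, and one of these is noncentral.

Now fix a noncentral one-parameter subgroup, and a simple comodule $V$ on which
it does not act by scalars.

In the $\mathbb G_m$ case we have a torus with $\Gamma=\ZZ$. We use the notation
of Subsection \ref{sec1.2}, with $\ell=\pm\id$ chosen so that $\deg V\ne0$.

In the $\mathbb G_a$ case, each comodule $X$ has a natural nilpotent operator
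$\partial$, which acts on tensor products by the Leibniz rule. Let $\deg X$ be
the largest $e$ with $\partial^e\ne0$ on $X$. Put $X^\tp=\partial^eX$, and call
the nonzero elements of $X^*\circ\partial^e$ top functionals. Again
$\deg V\ne0$.

In both cases, degrees add on tensor products, and the top vectors and top
functionals of a tensor product are spanned by tensor products of those of the
factors. Let $B(X)$ be the span of the $c(\xi,x)$ with $\xi$ a top functional
and $x\in X$. Let $A(X)$ be the span of those with $x\in X^\tp$. Then
$A(X\otimes Y)=A(X)A(Y)$ and $B(X\otimes Y)=B(X)B(Y)$. With $r_S=\dim S^\tp$,
\[
\dim A(X)=\sum_Sr_S^2,\qquad\dim B(X)=\sum_Sr_S\dim S,
\]
where $S$ runs over the nonisomorphic summands of $X$ of maximal degree.

\emph{Claim: $\dim A(Y)=1$ for all $Y\ne0$.} Suppose not. Choose $i\ge1$ so that
$X=V^{\otimes i}\otimes Y$ has nonzero degree. Put $a_n=\dim A(X)^n$ and
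$b_n=\dim B(X)^n$. These sequences are nondecreasing, and $a_n\ge n+1$ by Lemma
\ref{lem1.1}. We also have $b_{2n}\ge(n+1)a_n$. In the $\mathbb G_a$ case this
holds because $\dim S\ge(1+\deg S)r_S$. In the $\mathbb G_m$ case, choose
$0\ne x\in A(X)$ and a nonzero $y\in B(X)$ of lower weight. Such a $y$ exists
because $V\ne V^\tp$. The spaces $A(X)^ny^jx^{n-j}$, for $0\le j\le n$, then have
distinct weights.

Let $2n\le e\le3n$. By the Cauchy--Schwarz inequality, the summands of
$X^{\otimes e}$ of maximal degree satisfy
\[
\sum_S(\dim S)^2\ge b_e^2/a_e\ge(n+1)^2a_n^2/a_{3n}.
\]
Different values of $e$ give different degrees. Let $C$ be the span of $1$ and
the coefficients of $X$. Then $\dim C^{3n}\ge n^3a_n^2/a_{3n}$. Since $a_n$ is
polynomially bounded, $a_{3n}/a_n$ is bounded along a subsequence. This gives
$\GKdim H\ge4$, and the claim is proved.

By the claim, each degree $e$ belongs to at most one simple comodule $S_e$, and
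$r_{S_e}=1$. In the $\mathbb G_m$ case the torus is therefore maximal, and
Theorem \ref{thm0.1} applies. The group $G$ has rank one and is not a torus, so
it is $SL_2$ or $PSL_2$.

In the $\mathbb G_a$ case we have $B(S_e)\cong S_e$ and
$B(S_e)B(S_{e'})\subseteq B(S_{e+e'})$, and $\partial$ acts on $H$ as a
derivation. Suppose that $\partial$ has two or more Jordan blocks on $S_e$, and
let $U$ be its kernel on $B(S_e)$. Choose $y\in B(V)$ with $x=\partial y\ne0$ and
$\partial x=0$. The spaces $U^ny^jx^{n-j}$, for $0\le j\le n$, are independent,
because $\partial^j(uy^jx^{n-j})=j!\,ux^n$ for $u\in U^n$. By Lemma
\ref{lem1.1}, the simple comodule of degree $n(e+\deg V)$ then has dimension at
least $(n+1)^2$. This gives $\GKdim H\ge5$, a contradiction.

So $\partial$ acts on $S_e$ as a single Jordan block of size $e+1$. Tensor
products of Jordan blocks obey the Clebsch--Gordan rule, and the set of degrees
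is closed under that rule. Hence it is $\NN$ or $2\NN$, and we obtain the
dimensions and fusion rules of $SL_2$ or $PSL_2$. In both cases, $\GKdim H=3$ as
in the proof of Corollary \ref{cor0.2}.
\end{proof}

\end{document}
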